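# Bounds on the dielectric constant of semiconductors that are independent of the nuclear charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $f$-sum rule bounds the static dielectric constant $\epsilon_\infty$ of an insulator in terms of its gap and its total electron density. This bound grows linearly with the atomic number, although core electrons hardly polarize. We remove that growth without separating core from valence states. In the random-phase approximation with local fields and a scissors shift, $\epsilon_\infty$ is shown to be at most the effective permittivity of a classical medium built from the ground-state density. For a self-consistent all-electron crystal in the local-density approximation, this yields a bound that involves only the gap, the shift and the shortest interatomic distance. The bound is also independent of the nuclear charges in the exact many-electron problem, provided that the static dielectric matrix has no negative eigenvalue. An explicit muffin-tin form is illustrated for Si, Ge, and GaAs, including hydrostatic compression.

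## I. INTRODUCTION

Alouani and Wills [1] calculated $\epsilon_\infty$ for Si, Ge, and GaAs under pressure. They used an all-electron local-density approximation (LDA), a scissors shift, and the random-phase approximation (RPA) without local fields. They found that the $3d$ transitions absorb appreciably at high energy, yet change $\epsilon_\infty$ by only 0.02–0.03. They deferred two subjects: the local fields, and the effective number of electrons taking part in optical transitions.

Local fields and excitons can now be computed for individual materials [2]. The general constraint on such results is much cruder. In atomic units it reads

$$\epsilon_\infty\le 1+4\pi\bar n/E_g^2, \tag{1}$$

where $E_g$ is the optical gap and $\bar n$ is the mean density of *all* electrons. The form is that of Penn's model [3]. Onishi and Fu [4] established it as an exact inequality, and the same sum rule underlies the known limits on the refractive index [5] and on electron localization [6].

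For Ge, Eq. (1) counts 32 electrons per atom. In applications $\bar n$ is therefore often replaced by a valence density, or by a density inferred from the plasmon energy [4,6,7]. The result is then no longer a proved bound, because oscillator strength is transferred between shells [8]. The valence sums of Ref. [1], for example, exceed their nominal values by about 5% in Ge and GaAs.

In this paper we obtain bounds that remain finite for arbitrarily heavy atoms. Let $d$ be the shortest distance between nuclei, and let $S=\min(d/2,1)$. For any self-consistent LDA insulator with direct gap $E_g$ and scissors shift $\Delta\ge0$, we prove that the RPA value with local fields obeys

$$\epsilon_\infty^{\rm RPA}\le \frac{11}{7}+\frac{C\,S^{-6}}{E_g(E_g+\Delta)}. \tag{2}$$

For an exact Coulomb insulator whose static dielectric matrix has no negative eigenvalue, we prove

$$\sqrt{\epsilon_\infty-1}\le \sqrt{\frac47}+\frac{C\,S^{-3}}{E_g}. \tag{3}$$

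The constant $C$ is independent of the nuclear charges, the crystal structure and the pressure. Both results follow from inequalities with explicit coefficients, Eqs. (9) and (13), each of which implies Eq. (1). To our knowledge these four bounds are new.

Several ingredients are known. The sum rule for nonuniform fields goes back to Johnson [9]. We derive it by the gauge argument of Kohn [10], and optimize it as Leggett did for the superfluid fraction [11]. Local fields [12] were treated by homogenization in Ref. [13], and classical media built from the electron density have served as approximate models [14]. Screening estimates that are uniform in the nuclear charge are due to Sommerfeld in Thomas–Fermi theory [15] and to Solovej in Hartree–Fock theory [16]. A recent preprint gives them for Coulomb molecules [17]. We prove the periodic version that we need, borrowing from Refs. [16,17] the strategy of bounding the screened potential and the local charge together.

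Section II derives the bounds in terms of the density. Section III estimates the density away from the nuclei. Section IV combines the two and treats Si, Ge, and GaAs, and Sec. V concludes.

## II. METHOD OF CALCULATION

### A. All-electron description of the crystal

We consider nonrelativistic electrons and fixed point nuclei of charges $Z_\tau$. A neutral periodic cell of volume $\Omega$ contains $N$ electrons, with Bloch boundary condition $\mathbf k$. We write $T=-\nabla^2/2$, and $v$ for the periodic Coulomb potential of zero mean. Brackets $\langle\cdot\rangle$ around a function denote its cell average. Two cases are treated together.

**(a) LDA.** The electrons fill the bands below a chemical potential $\mu$ that lies in a gap of the self-consistent Kohn–Sham Hamiltonian $h$. The smallest direct gap is $E_g$. The only property of the exchange-correlation potential that we use is

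$$-c_x n^{1/3}\le v_{xc}\le0$$

for a fixed $c_x$. This includes Hartree theory. It also includes the von Barth–Hedin potential used in Ref. [1], because $\ln(1+x)\le x$.

**(b) Exact theory.** The electrons interact through $v$ in a supercell, large enough that $v(\mathbf r)\le 1/r+1$ for $r\le1$. By an insulator we mean that, for each $\mathbf k$, the ground state is nondegenerate and the charge gap $\mathcal E_{N+1}+\mathcal E_{N-1}-2\mathcal E_N$ is nonnegative. Here $E_g$ is the optical gap. All estimates are uniform in the size of the supercell.

In both cases $|0\rangle$ is the ground state at $\mathbf k$, with energy $\mathcal E(\mathbf k)$ and density $n_{\mathbf k}$. The states $|m\rangle$ have excitation energies $e_m$. In case (a) these are Slater determinants, and $\mathcal E$ is the sum of the occupied eigenvalues. The density $n$ is the zone average of $n_{\mathbf k}$.

Consider a potential

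$$F(\mathbf r)=\mathbf u\cdot\mathbf r+\phi(\mathbf r),$$

where $\phi$ is real and periodic with bounded gradient, and $\mathbf u$ is a unit vector or zero. Define

$$J_F=\tfrac12\sum_i\big[\mathbf p_i\cdot\nabla F(\mathbf r_i)+\nabla F(\mathbf r_i)\cdot\mathbf p_i\big],\qquad F_m=-i\langle m|J_F|0\rangle/e_m .$$

For periodic $F$, the amplitude $F_m$ equals $\langle m|\sum_iF(\mathbf r_i)|0\rangle$. For $X=\mathbf u\cdot\mathbf r$ it is the usual dipole matrix element $X_m$.

Replace each $\mathbf p_i$ by $\mathbf p_i+t\nabla F(\mathbf r_i)$. The periodic gauge factor $\exp[-it\sum_i\phi(\mathbf r_i)]$ removes $\phi$, so the ground-state energy becomes $\mathcal E(\mathbf k+t\mathbf u)$. Comparison with second-order perturbation theory in $t$ gives

$$2\sum_m e_m|F_m|^2=\int_\Omega n_{\mathbf k}|\nabla F|^2-(\mathbf u\cdot\nabla_{\mathbf k})^2\mathcal E . \tag{4}$$

Since $\mathcal E$ is smooth and periodic, the last term has zero zone average. Let $\sum'$ denote $(8\pi/\Omega)\sum_m$ averaged over $\mathbf k$. Then

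$${\sum}'e_m|F_m|^2=4\pi\langle n|\nabla F|^2\rangle . \tag{5}$$

The ordinary $f$-sum rule is the case $\phi=0$. If $F$ is made nearly constant across each core, the core electrons nearly drop out of Eq. (5). It remains to bound the cost of adding $\phi$.

### B. Dielectric function with local fields

In case (a), the scissors operator preserves the amplitudes $F_m$ and replaces $e_m$ by $e_m+\Delta$ in the energy denominators [18]. The quantity calculated in Ref. [1] is thus

$$\epsilon_{00}=1+{\sum}'\frac{|X_m|^2}{e_m+\Delta}. \tag{6}$$

With local fields, $\epsilon_\infty^{\rm RPA}=\lim_{\mathbf q\to0}1/(\epsilon^{-1})_{00}$ [12]. The symmetrized static matrix $\epsilon_{\mathbf G\mathbf G'}$ is Hermitian and positive. Hence $1/(\epsilon^{-1})_{00}$ is the minimum of $c^\dagger\epsilon c$ over vectors with $c_0=1$.

Associate with $c$ the potential $\sum_{\mathbf G}c_{\mathbf G}e^{i(\mathbf q+\mathbf G)\cdot\mathbf r}/(i|\mathbf q+\mathbf G|)$, and let $\mathbf q\to0$ along $\mathbf u$. The interband matrix elements of the $\mathbf G=0$ term tend to $X_m$. The other terms form a periodic function $\phi$, with $c^\dagger c=1+\langle|\nabla\phi|^2\rangle$. An imaginary part of $\phi$ only adds a nonnegative term. Therefore

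$$\epsilon_\infty^{\rm RPA}=\inf_\phi\Big[\langle|\nabla F|^2\rangle+{\sum}'\frac{|F_m|^2}{e_m+\Delta}\Big]. \tag{7}$$

Every $e_m\ge E_g$ satisfies

$$\frac1{e_m+\Delta}\le\frac{e_m}{E_g(E_g+\Delta)}. \tag{8}$$

Inserting Eqs. (8) and (5) into Eq. (7), we obtain

$$\boxed{\;\epsilon_\infty^{\rm RPA}\le\inf_\phi\big\langle(1+w)\,|\mathbf u+\nabla\phi|^2\big\rangle,\qquad w(\mathbf r)=\frac{4\pi n(\mathbf r)}{E_g(E_g+\Delta)}\;} \tag{9}$$

The right side is the effective permittivity of a classical medium with local permittivity $1+w(\mathbf r)$. For $\Delta=0$, the choice $\phi=0$ gives Eq. (1). That choice solves the Euler equation $\nabla\cdot[(1+w)\nabla F]=0$ only if $\mathbf u\cdot\nabla n=0$. The improvement is therefore strict whenever the density varies along the field.

The classical medium cannot be replaced by one with a uniformly smaller susceptibility. To see this, we construct an isolated two-electron well whose RPA polarizability equals the classical one, for any value $w_0>0$ of $w$ at its center. Let $t(r)$ and $w(r)$ be the regular solution of

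$$rt'=2-t-t^2+2Er^2w,\qquad w'=-\frac{2Er\,w(1+w)}{t},\qquad t(0)=1,\quad w(0)=w_0 .$$

Comparison in the first equation gives $1\le t\le1+r\sqrt{2Ew_0}$. The solution thus exists for all $r$, $w$ decays at least exponentially, and $t-1=O(r^{-3})$. Put $F=g(r)\cos\vartheta$, where $rg'/g=t$ and $g/r\to1$ at infinity. Substitution gives

$$\nabla^2F=2EwF,\qquad \nabla\cdot(w\nabla F)=-2EwF. \tag{10}$$

The function $\psi=\sqrt w$ is the zero-energy ground state of the potential $\nabla^2\psi/2\psi$. By the second equation, $F\psi$ is an eigenstate of energy $E$. It has no radial node, so $E$ is the lowest dipole-allowed excitation energy. Set $n=E(E+\Delta)w/4\pi$. At fixed $\Delta/E$ the total charge scales as $\sqrt E$, and we choose $E$ to make it 2.

The potential $F$ then induces the density $\delta n=-2nF/(E+\Delta)$. The first of Eqs. (10) is Poisson's equation for this density, so $F$ is the self-consistent RPA potential. The sum of Eqs. (10) is the classical equation. The two induced dipoles therefore coincide.

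### C. Dielectric function beyond the RPA

In case (b) the interaction has no $\mathbf G=0$ component, so a uniform perturbation represents the macroscopic field. The Kubo formula gives

$$\epsilon_\infty=1+{\sum}'|X_m|^2/e_m , \tag{11}$$

which includes local fields, excitons and all other correlations.

Let $\lambda$ be any number such that, for each $\mathbf k$ and every $\phi$ with the periodicity of the supercell,

$$8\pi\sum_m|\phi_m|^2/e_m\le\lambda\int_\Omega|\nabla\phi|^2 . \tag{12}$$

Equivalently, the eigenvalues of the static inverse dielectric matrix are at least $1-\lambda$. We may thus take $\lambda=1$ when none is negative, that is, when the electrons do not overscreen. This is automatic in the RPA. In the exact theory it is an assumption, since stability alone does not exclude negative eigenvalues [19]. We keep $\lambda$ general.

Introduce the seminorm $\|F\|^2=\sum'_{e_m\ge E_g}|F_m|^2/e_m$. Since $X_m=0$ below the optical gap, $\epsilon_\infty-1=\|X\|^2$. The triangle inequality gives $\|X\|\le\|X+\phi\|+\|\phi\|$. We bound the first term with $1/e_m\le e_m/E_g^2$ and Eq. (5), and the second with Eq. (12). For every $\phi$,

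$$\boxed{\;\sqrt{\epsilon_\infty-1}\le\frac{\big[4\pi\langle n|\mathbf u+\nabla\phi|^2\rangle\big]^{1/2}}{E_g}+\big[\lambda\langle|\nabla\phi|^2\rangle\big]^{1/2}\;} \tag{13}$$

The choice $\phi=0$ is the Onishi–Fu bound.

## III. ELECTRONIC STRUCTURE AWAY FROM THE NUCLEI

Let $N(\mathbf y,a)$ be the mean number of electrons in the ball $B(\mathbf y,a)$. We show that if $R\le1$ and the closed ball $B(\mathbf x,R)$ contains no nucleus, then

$$N(\mathbf x,R/8)\le CR^{-3}. \tag{14}$$

From now on $c$ and $C$ are positive constants that depend only on $c_x$ in case (a), and only on $\lambda$ in case (b). In case (b) we work at fixed $\mathbf k$, write $n$ for $n_{\mathbf k}$, and average at the end. We choose $\mu$ between $\mathcal E_N-\mathcal E_{N-1}$ and $\mathcal E_{N+1}-\mathcal E_N$.

The screened potential

$$U(\mathbf r)=\mu+\sum_\tau Z_\tau v(\mathbf r-\boldsymbol\tau)-(v*n)(\mathbf r)$$

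is continuous away from the nuclei. By neutrality it satisfies $\nabla^2U=4\pi n\ge0$ there. Let $M(\mathbf y,a)$ be the maximum of its positive part on the closed ball $B(\mathbf y,a)$.

Fix $a\le1/8$ and $\mathbf y$ such that the closed ball $B(\mathbf y,4a)$ contains no nucleus. Take a smooth cutoff $0\le\theta\le1$, equal to 1 on $B(\mathbf y,a)$ and to 0 outside $B(\mathbf y,2a)$, with $|\nabla\theta|\le C/a$. The one-body density matrix satisfies $0\le\gamma\le1$. The Lieb–Thirring inequality [20], followed by Hölder's inequality, therefore gives

$$T_\theta\equiv{\rm Tr}\,(T\theta\gamma\theta)\ge c_0\int(\theta^2n)^{5/3}\ge c\,a^{-2}N(\mathbf y,a)^{5/3}, \tag{15}$$

with $c_0$ universal.

We will use a one-body operator $A$ that measures the energy needed to remove an electron. In each case we establish

$$A\ge0,\qquad A\ge U-T, \tag{16}$$

$${\rm Tr}\,(\theta A\theta)+c\,a^{-2}N(\mathbf y,a)^{5/3}\le\big[M(\mathbf y,4a)+Ca^{-2}\big]N(\mathbf y,2a)+C/a . \tag{17}$$

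### A. Removal energy in the LDA

Let $A$ be the positive part of $\mu-h=U-T-v_{xc}$. Equation (16) follows from $v_{xc}\le0$. Multiply the Kohn–Sham equation for an orbital $\psi$ by $\theta^2\psi^*$, integrate by parts, and sum over the occupied states. This gives

$${\rm Tr}\,(\theta A\theta)+T_\theta=\int n\big[\theta^2(U-v_{xc})+\tfrac12|\nabla\theta|^2\big].$$

The exchange-correlation term is controlled by

$$c_x\theta^2n^{4/3}\le\frac{c_0}2(\theta^2n)^{5/3}+\frac{c_x^2}{2c_0}\theta^{2/3}n .$$

Its integral is thus at most $T_\theta/2+CN(\mathbf y,2a)$. Together with Eq. (15), this proves Eq. (17).

### B. Removal energy in the exact theory

Let $K=H-\mathcal E_N-\mu(\hat N-N)$, where $H$ is the many-electron Hamiltonian. Then $K|0\rangle=0$, and $K\ge0$ in the sectors with $N\pm1$ electrons. For a spin orbital $\xi$ with annihilation operator $\hat c_\xi$, define

$$\langle\xi|A|\xi\rangle=\langle0|\hat c_\xi^\dagger K\hat c_\xi|0\rangle\ge0 .$$

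The anticommutation relations give

$$\langle0|\hat c_\xi K\hat c_\xi^\dagger|0\rangle-\langle\xi|A|\xi\rangle=\langle0|\{\hat c_\xi,[K,\hat c_\xi^\dagger]\}|0\rangle=\langle\xi|T-U-V_x|\xi\rangle ,$$

where $V_x$ has the kernel $v(\mathbf r-\mathbf r')\gamma(\mathbf r,\mathbf r')$. This operator is nonnegative, because $\gamma\ge0$ and $v$ has nonnegative Fourier coefficients. Equation (16) follows.

Summing over a complete set of orbitals and using the Schrödinger equation gives

$${\rm Tr}\,(\theta A\theta)+T_\theta=\tfrac12\int n|\nabla\theta|^2+\langle0|\sum_i\theta^2(\mathbf r_i)W_i|0\rangle, \tag{18}$$

$$W_i=\mu+\sum_\tau Z_\tau v(\mathbf r_i-\boldsymbol\tau)-\sum_{j\ne i}v(\mathbf r_i-\mathbf r_j).$$

To estimate the last term we smear the charges. Let $\eta$ be a fixed smooth radial probability density, scaled to be supported in a ball of radius $a$, and let $\zeta=\eta*\eta$. The function $v-2\pi r^2/3\Omega$ is superharmonic. Hence $\zeta*v\le v+\delta$, where $\delta=(2\pi/3\Omega)\int\zeta r^2$. Equality holds farther than $2a$ from the singularities of $v$.

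Let $\hat U$ be $U$ with $n$ replaced by the density operator. For $\mathbf r_i\in B(\mathbf y,2a)$, the equality applies to every nucleus and the inequality to every other electron. By neutrality the terms in $\delta$ add up to $-\delta$. Thus

$$W_i\le(\zeta*\hat U)(\mathbf r_i)+(\zeta*v)(0),\qquad(\zeta*v)(0)\le C/a .$$

Define the potentials $\alpha_{\mathbf z}(\mathbf r)=\theta^2(\mathbf r)\eta(\mathbf r-\mathbf z)$ and $\beta_{\mathbf z}(\mathbf r)=(\eta*v)(\mathbf r-\mathbf z)$. Inserting a complete set of states gives

$$\langle0|\sum_i\theta^2(\mathbf r_i)(\zeta*\hat U)(\mathbf r_i)|0\rangle=\int\theta^2n\,(\zeta*U)-\int d\mathbf z\sum_m(\alpha_{\mathbf z})_m^*(\beta_{\mathbf z})_m . \tag{19}$$

The first term is at most $M(\mathbf y,4a)N(\mathbf y,2a)$. For the second, Eq. (4) with $\mathbf u=0$ and Eq. (12) give

$$\sum_me_m|(\alpha_{\mathbf z})_m|^2\le Ca^{-8}N(\mathbf y,2a),\qquad \sum_m\frac{|(\beta_{\mathbf z})_m|^2}{e_m}\le\frac\lambda2(\zeta*v)(0)\le\frac Ca .$$

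Only $\mathbf z\in B(\mathbf y,3a)$ contributes. By the Schwarz inequality, the second term of Eq. (19) is therefore at most

$$Ca^{-3/2}N(\mathbf y,2a)^{1/2}\le Ca^{-2}N(\mathbf y,2a)+C/a$$

in magnitude. Equations (15), (18) and (19) now give Eq. (17).

### C. Bound on the local charge

Return to the ball $B(\mathbf x,R)$ of Eq. (14). For $\mathbf y$ inside it, put $a(\mathbf y)=(R-|\mathbf y-\mathbf x|)/8$. Every $\mathbf z\in B(\mathbf y,4a(\mathbf y))$ satisfies $a(\mathbf z)\ge a(\mathbf y)/2$. Define the finite numbers

$$\kappa=\sup_{\mathbf y}a(\mathbf y)^4\max\{U(\mathbf y),0\},\qquad \nu=\sup_{\mathbf y}a(\mathbf y)^3N(\mathbf y,a(\mathbf y)).$$

We first bound $\kappa$. If $\kappa>0$, it is attained at an interior point $\mathbf y$. Write $a=a(\mathbf y)$ and $U_0=U(\mathbf y)>0$, so that $M(\mathbf y,4a)\le16U_0$. If $a^2U_0<\pi^2$, then $\kappa<\pi^2$. Suppose therefore that $a^2U_0\ge\pi^2$.

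By Gauss's law, the mean of $U$ over the sphere of radius $s$ about $\mathbf y$ starts from $U_0$ and increases at the rate $N(\mathbf y,s)/s^2$. Integration from $2a$ to $4a$ yields

$$N(\mathbf y,2a)\le4aM(\mathbf y,4a)\le64\,aU_0 . \tag{20}$$

Let $\xi_1,\dots,\xi_L$ be all the Dirichlet eigenfunctions of $T$ in $B(\mathbf y,a)$ with energy at most $U_0/2$. The lowest level, $\pi^2/2a^2$, is among them. With Weyl's law this gives $L\ge c(a^2U_0)^{3/2}$.

These functions form complete angular-momentum shells, so $\sum_j|\xi_j|^2$ is spherical about $\mathbf y$. The spherical means of $U$ are at least $U_0$. Since $\theta\xi_j=\xi_j$, Eq. (16) gives

$${\rm Tr}\,(\theta A\theta)\ge\sum_j\langle\xi_j|U-T|\xi_j\rangle\ge\tfrac12LU_0\ge c\,a^3U_0^{5/2}.$$

On the other hand, Eqs. (17) and (20), with $U_0\ge a^{-2}\ge1$, give ${\rm Tr}\,(\theta A\theta)\le CaU_0^2$. Hence $\kappa=a^4U_0\le C$.

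To bound $\nu$, take any $\mathbf y$ and put $a=a(\mathbf y)$. We now know that $M(\mathbf y,4a)\le16\kappa a^{-4}\le Ca^{-4}$. The ball $B(\mathbf y,2a)$ is covered by a fixed number of balls of radius $a/2$ centered in it, so $N(\mathbf y,2a)\le C\nu a^{-3}$. Drop the nonnegative trace from Eq. (17), multiply by $a^7$, and take the supremum over $\mathbf y$:

$$\nu^{5/3}\le C\nu+C .$$

Thus $\nu\le C$. Setting $\mathbf y=\mathbf x$ proves Eq. (14).

## IV. OPTICAL PROPERTIES

### A. Dependence on the nuclear charges

From here on $\epsilon_\infty$ is one third of the trace of the dielectric tensor, which is the dielectric constant of a cubic crystal. Surround the nuclei with muffin-tin spheres of radius $S\le d/2$, filling a fraction $f\le1$ of space. For $p\ge1$ and $\mathbf s=\mathbf r-\boldsymbol\tau$, choose

$$\phi=\mathbf u\cdot\mathbf s\,\big[(s/S)^{p-1}-1\big]$$

inside each sphere, and $\phi=0$ between the spheres. Inside a sphere,

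$$|\nabla F|^2=(s/S)^{2p-2}(p^2\cos^2\vartheta+\sin^2\vartheta),$$

where $\vartheta$ is the angle between $\mathbf s$ and $\mathbf u$. Averaging over three orthogonal directions $\mathbf u$ turns $\langle n|\nabla F|^2\rangle$ and $\langle|\nabla\phi|^2\rangle$ into

$$n_p=\frac1\Omega\Big[N_I+\frac{p^2+2}3\sum_\tau\int_{s<S}n\Big(\frac sS\Big)^{2p-2}\Big],\qquad b_p=\frac{(p-1)^2}{2p+1}f, \tag{21}$$

where $N_I$ is the interstitial charge. No shape approximation has been made for $n$. Averaging Eq. (9), and Eq. (13) with the help of Minkowski's inequality, gives

$$\epsilon_\infty^{\rm RPA}\le1+b_p+\frac{4\pi n_p}{E_g(E_g+\Delta)}, \tag{22}$$

$$\sqrt{\epsilon_\infty-1}\le\frac{\sqrt{4\pi n_p}}{E_g}+\sqrt{\lambda b_p}. \tag{23}$$

Now take $p=3$ and $S=\min(d/2,1)$. The interstitial region is covered by at most $C\Omega/S^3$ balls of radius $S/16$ centered in it. Equation (14) with $R=S/2$ then gives $N_I\le C\Omega S^{-6}$.

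Within a sphere, the shell $2^{-j-1}S<s\le2^{-j}S$ is covered by a fixed number of balls to which Eq. (14) applies with $R=2^{-j-2}S$. It therefore holds at most $C8^jS^{-3}$ electrons. Their weight $(s/S)^4$ is at most $16^{-j}$, so the sum over $j\ge0$ is at most $CS^{-3}$. A cell contains at most $3\Omega/4\pi S^3$ spheres. Consequently

$$n_3\le CS^{-6},\qquad b_3\le4/7 . \tag{24}$$

Equations (22) and (24) prove Eq. (2). Equations (23) and (24) with $\lambda=1$ prove Eq. (3). For any other fixed $\lambda$, the same result holds with $4\lambda/7$ in place of $4/7$ and with $C$ depending on $\lambda$.

The exact result extends to frequencies below the gap. For $\omega<E_g$, each term of $\epsilon(\omega)-1=\sum'e_m|X_m|^2/(e_m^2-\omega^2)$ exceeds its static value by at most the factor $(1-\omega^2/E_g^2)^{-1}$. The refractive index in the transparent range is therefore also bounded independently of the nuclear charges.

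The same method bounds the effective number of electrons. In case (b), the effective density up to a photon energy $\omega_c$ is defined by

$$4\pi n_{\rm eff}(\omega_c)=\frac2\pi\int_0^{\omega_c}\omega\,\epsilon_2(\omega)\,d\omega={\sum}'_{e_m\le\omega_c}e_m|X_m|^2 .$$

Apply the triangle inequality to $X=F-\phi$ in this sum. Use Eq. (5) for $F$. For $\phi$, use $e_m\le\omega_c^2/e_m$ and Eq. (12). The result is

$$\sqrt{4\pi n_{\rm eff}(\omega_c)}\le\sqrt{4\pi n_p}+\omega_c\sqrt{\lambda b_p}. \tag{25}$$

This partial sum rule allows for all transfer of oscillator strength between shells. By Eq. (24), its right side for $p=3$ is bounded independently of both the gap and the nuclear charges.

Without local fields we obtain a weaker result. For a determinant, $\sum_m|\phi_m|^2\le\int n_{\mathbf k}\phi^2$. The triangle inequality in Eq. (6) then gives

$$\sqrt{\epsilon_{00}-1}\le\Big[\frac{4\pi n_p}{E_g(E_g+\Delta)}\Big]^{1/2}+\Big[\frac{8\pi\langle n\phi^2\rangle}{E_g+\Delta}\Big]^{1/2}, \tag{26}$$

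where $\phi^2$ is also averaged over $\mathbf u$. Let $\bar Z$ be the mean nuclear charge, and take $p$ and $S$ as in Eq. (24). Since $|\phi|\le s$, the electrons with $s<s_0$ contribute at most $\bar Zs_0^2$ per atom to $\int n\phi^2$. By the shell estimate, the others contribute at most $C/s_0$. The choice $s_0=\bar Z^{-1/3}$ shows that the bound on $\epsilon_{00}$ grows at most as $\bar Z^{1/3}$, in place of the linear growth of Eq. (1).

### B. Si, Ge, and GaAs under hydrostatic pressure

We have not evaluated the constant in Eq. (24), and the covering arguments would make it too large for numerical use. For a given material one should use Eqs. (21)–(23). They contain no unspecified constant, and $n_p$ requires only the interstitial charge and one radial moment in each sphere.

As an illustration that can be checked by hand, take $p=2$ and touching spheres. In the diamond and zinc-blende structures, $f=0.340$ and $b_2=0.068$. No electron has a weight greater than 2 in Eq. (21). A core electron at distance $s$ from its own nucleus has weight at most $2s^2/S^2$.

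Suppose the density consists of atomic cores and four further electrons per atom, distributed in any way. The weighted number of electrons per atom, $N_2=n_2\Omega_a$ with $\Omega_a$ the atomic volume, then obeys

$$N_2\le8+2Q/S^2, \tag{27}$$

where $Q$ is the sum of the mean square radii of the core electrons. For a uniform valence density, 8 is replaced by $4(1+b_2)=4.27$.

We estimate $Q$ from Slater's rules [21], counting the $3d$ shell as core. The mean square radii are $3/Z_*^2$, $30/Z_*^2$ and $126/Z_*^2$ for principal quantum numbers 1, 2 and 3, where $Z_*$ is the screened charge. This gives $Q=2.5$ for Si, $13.4$ for Ge, and a mean of $13.7$ for GaAs. In Ge, the ten $3d$ electrons then count as about four, and the eighteen deeper electrons as about one.

With $\lambda=1$, Eq. (23) becomes a ceiling on the optical gap:

$$E_g\le\frac{\sqrt{4\pi N_2/\Omega_a}}{\sqrt{\epsilon_\infty-1}-\sqrt{b_2}} . \tag{28}$$

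Under hydrostatic compression $b_2$ is unchanged, and for rigid cores $2Q/S^2$ grows as $V^{-2/3}$. Table I compares Eqs. (1) and (28). Even with the least favorable valence distribution, the ceiling for Ge and GaAs is lowered by about 30%, both at equilibrium and near 7 GPa. The entries rest on model cores and are estimates of the bound. They remain well above the actual gaps, because little oscillator strength lies at the absorption edge.

**TABLE I.** Weighted number of electrons per atom and ceilings on the optical gap. Cell volumes and experimental values of $\epsilon_\infty$ are those quoted in Ref. [1]. For $V_0/V=1$ the zero-pressure values are used. Entries in parentheses assume a uniform valence density.

| | $V_0/V$ | $\epsilon_\infty$ | $\bar Z$ | $N_2$, Eq. (27) | Eq. (1) (eV) | Eq. (28) (eV) |
|---|---|---|---|---|---|---|
| Si | 1.00 | 12.0 | 14 | 9.0 (5.3) | 9.4 | 8.2 (6.2) |
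| Ge | 1.00 | 15.94 | 32 | 13.0 (9.3) | 11.4 | 7.8 (6.6) |
| Ge | 1.10 | 14.07 | 32 | 13.3 (9.6) | 12.8 | 8.9 (7.6) |
| GaAs | 1.00 | 10.92 | 32 | 13.1 (9.4) | 14.0 | 9.8 (8.3) |
| GaAs | 1.10 | 10.34 | 32 | 13.4 (9.7) | 15.2 | 10.8 (9.1) |

## V. CONCLUSION

The total electron density in the Penn–Onishi–Fu bound can be replaced by a weighted density that suppresses the cores, at the cost of an additive term fixed by the sphere geometry. Screening limits this weighted density for all nuclear charges. At a given gap and interatomic distance, heavier atoms therefore cannot raise the dielectric constant without limit.

For the all-electron LDA with a scissors shift and RPA local fields, this holds for every insulating crystal. For the exact theory it requires a value of $\lambda$ in Eq. (12) that does not grow with the nuclear charges, and we have not derived that condition from the Hamiltonian. The results are nonrelativistic upper bounds, and they do not predict the value of $\epsilon_\infty$. We do not know whether the factor $\bar Z^{1/3}$ that remains without local fields can be removed.

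## References

1. M. Alouani and J. M. Wills, Phys. Rev. B **54**, 2480 (1996).
2. G. Onida, L. Reining, and A. Rubio, Rev. Mod. Phys. **74**, 601 (2002).
3. D. R. Penn, Phys. Rev. **128**, 2093 (1962).
4. Y. Onishi and L. Fu, "Universal relation between energy gap and dielectric constant," arXiv:2401.04180.
5. H. Shim, F. Monticone, and O. D. Miller, Adv. Mater. **33**, 2103946 (2021); O. D. Miller and F. Monticone, arXiv:2605.24738.
6. I. Souza, T. Wilkens, and R. M. Martin, Phys. Rev. B **62**, 1666 (2000); I. Souza, R. M. Martin, and M. Stengel, SciPost Phys. **18**, 127 (2025).
7. D. Bałut, B. Bradlyn, M. D. Collins, and P. Abbamonte, arXiv:2601.19054.
8. D. Y. Smith and E. Shiles, Phys. Rev. B **17**, 4689 (1978).
9. D. L. Johnson, Phys. Rev. B **9**, 4475 (1974).
10. W. Kohn, Phys. Rev. **133**, A171 (1964).
11. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
12. S. L. Adler, Phys. Rev. **126**, 413 (1962); N. Wiser, Phys. Rev. **129**, 62 (1963).
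13. C. Brouder and S. Rossano, arXiv:physics/0201035; E. Cancès, M. Lewin, and G. Stoltz, arXiv:1010.3494.
14. E. Hult, H. Rydberg, B. I. Lundqvist, and D. C. Langreth, Phys. Rev. B **59**, 4708 (1999); O. A. Vydrov and T. Van Voorhis, Phys. Rev. A **81**, 062708 (2010).
15. A. Sommerfeld, Z. Phys. **78**, 283 (1932).
16. J. P. Solovej, Invent. Math. **104**, 291 (1991); Ann. Math. **158**, 509 (2003).
17. OpenAI, "Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms," preprint (2026), github.com/openai/math.
18. Z. H. Levine and D. C. Allan, Phys. Rev. Lett. **63**, 1719 (1989); R. Del Sole and R. Girlanda, Phys. Rev. B **48**, 11789 (1993).
19. O. V. Dolgov, D. A. Kirzhnits, and E. G. Maksimov, Rev. Mod. Phys. **53**, 81 (1981).
20. E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).
21. J. C. Slater, Phys. Rev. **36**, 57 (1930).
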